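\documentclass{article}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath}
\usepackage{microtype}

\title{Sharper upper bounds on progression-free sets in $\mathbb{Z}_p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\maketitle
\begin{abstract}
Using Kneser's theorem for linear codes, we reduce the Ellenberg--Gijswijt bound on progression-free subsets of $\Z_p^n$ ($p$ an odd prime) to about half its value. For affine caps in $GF(3)^n$ we obtain the upper bound $(1.584+o(1))\,\theta^n/\sqrt n$ with $\theta=2.7551\ldots$, where the best known constant was $2.4951$. The gain is a constant factor: the base $\theta$ is unchanged.
\end{abstract}

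\section*{Introduction}
A subset $A$ of an abelian group is called \emph{progression-free} when $a+b=2c$ has no solution in three different elements of $A$. Let $p$ be an odd prime, let $m_k$ be the number of monomials in $n$ variables with degree at most $k$ and all exponents below $p$, and put $d:=\lfloor (p-1)n/3\rfloor$. Building on work of Croot, Lev and Pach \cite{CLP}, Gijswijt \cite{Gijswijt} proved that a progression-free set $A\subseteq\Z_p^n$ has size $O((e^{-1/18}p)^n)$, and Ellenberg and Gijswijt \cite{EG} proved that $|A|\leq 3m_d$. Jiang \cite{Jiang} showed that the latter bound has order $\theta^n/\sqrt n$, where $\theta=\theta(p)<p$. For $p=3$, Derksen \cite{Derksen} lowered the constant factor by means of the $G$-stable rank, and Jiang solved the resulting linear program for large $n$ to obtain $|A|\leq(2.4951+o(1))\,\theta^n/\sqrt n$. To our knowledge, these are the best known bounds for fixed $p$ and large $n$.

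Here we prove a slightly stronger form of the inequality
$$
|A|\leq m_d+\tfrac12\, m_{(p-1)n-2d-1}.
$$
The right-hand side is at most $\tfrac32 m_d$ unless $(p-1)n\equiv 2\pmod 3$, in which case it is $m_d+\tfrac12m_{d+1}$. For every $p$, our bound is asymptotically smaller than the value of Derksen's linear program. For $p=3$ it is smaller by a factor of more than $1.57$.

We do not improve the base $\theta$ or the power of $n$. The base is optimal for the more general tri-colored sum-free sets \cite{KSS,Pebody}, while the known progression-free sets are exponentially smaller (see \cite{ER,Lu} for recent constructions).

The proof studies the space $C$ of functions on $A$ that are orthogonal to all polynomials of degree at most $d$. The product of two functions in $C$ is a polynomial of low degree, so these products span a small space. Kneser's theorem says that this span has about twice the dimension of $C$, up to a loss of one for each block in a certain partition of the support of $C$. We recover this loss by multiplying with a linear form that separates the points of $A$.

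\begin{remark}
Proposition \ref{product} is a dual form of the argument in \cite{CLP,EG}. Functions orthogonal to low-degree polynomials are used in a similar way by Tao \cite{Tao}, Petrov \cite{Petrov}, and Buci\'c, He and Lee \cite{BHL}. Lemma \ref{kneser} is a weak form of Kneser's theorem for codes, due to Mirandola and Z\'emor \cite{MZ} and to Beck and Lecouvey \cite{BL}. We include its proof, which is the linear $e$-transform of Hou, Leung and Xiang \cite{HLX}. Lin and Z\'emor \cite{LZ} have applied that theorem to divisible set families. The new steps are Proposition \ref{doubling} and its application to progression-free sets.
\end{remark}

\section*{Main theorem}
Fix an odd prime $p$, let $\F=GF(p)$, and let $K$ be an algebraic closure of $\F$. Put $N:=(p-1)n$. For an exponent vector $\alpha$ we write $x^\alpha$ for the corresponding monomial and $|\alpha|$ for its degree. Let $f_{n,k}$ be the number of $\alpha\in\{0,\ldots,p-1\}^n$ with $|\alpha|=k$, so that $m_k=f_{n,0}+\cdots+f_{n,k}$.

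For a finite set $A$, we regard $K^A$ as an algebra under pointwise multiplication. Its units are the nowhere-zero functions, and $\delta_a$ denotes the indicator function of a point $a$. For subspaces $X,Y\subseteq K^A$, we write $XY$ for the span of the products $uv$ with $u\in X$ and $v\in Y$. Orthogonal complements are taken for the nondegenerate form $\langle u,v\rangle:=\sum_{a\in A}u(a)v(a)$.

When $A\subseteq\F^n$, we let $P_k\subseteq K^A$ be the space of functions given by polynomials over $K$ of degree at most $k$. Since $x_i^p=x_i$ on $\F^n$, we have $\dim P_k\leq m_k$.

The following estimate is needed only to put our bound in asymptotic form.

\begin{theorem}[Jiang {\cite[Theorem 7]{Jiang}}]\label{asymp}
Let $F(x):=x^{-(p-1)/3}(1+x+\cdots+x^{p-1})$, and let $r\in(0,1)$ be the point where $F$ attains its minimum on the positive reals. Put
$$
\theta:=F(r),\qquad \kappa:=\frac{1}{r(1-r)}\sqrt{\frac{\theta}{2\pi F''(r)}}.
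$$
If $k=N/3+\beta$ is an integer and $\beta$ stays bounded as $n\to\infty$, then
$$
m_k\sim \kappa\, r^{-\beta}\,\frac{\theta^n}{\sqrt n}\qquad\text{and}\qquad f_{n,k}\sim(1-r)\,m_k .
$$
\end{theorem}

\begin{lemma}\label{pencil}
Let $A\subseteq \F^n$, let $t\geq 0$, and let $\ell$ be a nonzero linear form over $K$. Then
$$
\dim (P_t+\ell P_t)\leq m_{t+1}-f_{n-1,t+1}.
$$
\end{lemma}
\begin{proof}
Let $I:=(x_1^p,\ldots,x_n^p)$, and let $R_k$ be the part of degree $k$ of the graded ring $K[x_1,\ldots,x_n]/I$. A homogeneous polynomial of degree $t+1$ in $I$ agrees on $\F^n$ with a polynomial of degree at most $t$. Restriction to $A$ therefore induces a linear map $R_{t+1}\to P_{t+1}/P_t$. Since $\ell P_{t-1}\subseteq P_t$, this map sends $\ell R_t$ onto $(P_t+\ell P_t)/P_t$. So $\dim(P_t+\ell P_t)\leq m_t+\dim \ell R_t$.

In characteristic $p$, the ideal $I$ contains the $p$-th power of every linear form, and is thus invariant under $GL_n(K)$. It follows that $\dim \ell R_t=\dim x_1R_t$. The space $x_1R_t$ has a basis consisting of the monomials of degree $t+1$ that are divisible by $x_1$ and have all exponents below $p$. There are $f_{n,t+1}-f_{n-1,t+1}$ of these, and $m_t+f_{n,t+1}=m_{t+1}$.
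\end{proof}

\begin{proposition}\label{product}
Let $A\subseteq\F^n$ be progression-free and let $k\geq0$. If $u,v\in P_k^\perp$, then $uv\in P_{N-2k-2}$.
\end{proposition}
\begin{proof}
Consider the polynomial
$$
g(x,y,z):=\prod_{i=1}^n\bigl(1-(x_i+y_i-2z_i)^{p-1}\bigr)=\sum_{\alpha,\beta,\gamma}g_{\alpha,\beta,\gamma}\,x^\alpha y^\beta z^\gamma,
$$
which has degree $N$. For $a,b,c\in\F^n$, the value $g(a,b,c)$ is $1$ if $a+b=2c$ and $0$ otherwise. If $a,b,c\in A$ satisfy $a+b=2c$, then two of them coincide, and hence all three do because $p$ is odd. So for every $c\in A$ we have
$$
u(c)v(c)=\sum_{a,b\in A}u(a)v(b)\,g(a,b,c)=\sum_{\alpha,\beta,\gamma}g_{\alpha,\beta,\gamma}\,\langle u,x^\alpha\rangle\,\langle v,x^\beta\rangle\,c^\gamma .
$$
A term of the last sum vanishes unless $|\alpha|\geq k+1$ and $|\beta|\geq k+1$. In the remaining terms, $|\gamma|\leq N-2k-2$.
\end{proof}

\begin{lemma}[cf.\ {\cite[Theorem 3.3]{MZ}}]\label{kneser}
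Let $Z$ be a nonempty finite set, and let $X,Y\subseteq K^Z$ be subspaces that each contain a unit. Then there are a subalgebra $H\subseteq K^Z$ containing $1$ and a subspace $M\subseteq XY$ containing a unit such that
$$
HM=M\qquad\text{and}\qquad \dim M+\dim H\geq \dim X+\dim Y .
$$
\end{lemma}
\begin{proof}
We use induction on $\dim X$. For a unit $u\in X$, replacing $(X,Y)$ by $(u^{-1}X,uY)$ changes neither $XY$ nor the dimensions. So we may assume that $1\in X$, and then $Y\subseteq XY$. If $XY=Y$, we take $M:=Y$ and let $H$ be the algebra generated by $X$. This covers the case $\dim X=1$.

Suppose that $XY\neq Y$. If $w_0\in Y$ is a unit and $v\in Y$, then $w_0+sv$ is a unit for all but finitely many $s\in K$. As $K$ is infinite, $Y$ is spanned by the units it contains. Hence there is a unit $w\in Y$ with $wX\not\subseteq Y$. Put
$$
X':=X\cap w^{-1}Y,\qquad Y':=Y+wX .
$$
Then $1\in X'$, $w\in Y'$ and $\dim X'<\dim X$. Moreover,
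$$
\dim X'+\dim Y'=\dim(wX\cap Y)+\dim(wX+Y)=\dim X+\dim Y,
$$
and $X'Y'=X'Y+(wX')X\subseteq XY$. The induction hypothesis for $(X',Y')$ now provides $H$ and $M$.
\end{proof}

\begin{proposition}\label{doubling}
Let $A$ be a finite set, let $C\subseteq K^A$ be a subspace, and put $Q:=CC$. Suppose that $\delta_a\notin Q$ for all $a\in A$. Then every injective function $\ell:A\to K$ satisfies
$$
\dim(Q+\ell Q)\geq 2\dim C .
$$
\end{proposition}
\begin{proof}
We may assume that $C\neq 0$. Let $Z\subseteq A$ be the union of the supports of the functions in $C$, and identify $K^Z$ with the functions on $A$ that vanish outside $Z$. A vector space over an infinite field is not a finite union of proper subspaces, so $C$ contains a unit of $K^Z$. Let $H$ and $M\subseteq Q$ be given by Lemma \ref{kneser} with $X=Y=C$.

Call $a,b\in Z$ equivalent if $h(a)=h(b)$ for all $h\in H$, and let $Z_1,\ldots,Z_s$ be the equivalence classes. The functions in $H$ are constant on each class, so $\dim H\leq s$. If $a$ and $b$ are inequivalent, then some function in $H$ takes the value $1$ at $a$ and $0$ at $b$. Taking products of such functions shows that $H$ contains the indicator function of every $Z_i$. Since $HM=M$, we get $M=M_1\oplus\cdots\oplus M_s$, where $M_i$ consists of the functions in $M$ that are supported in $Z_i$. Each $M_i$ is nonzero, because $M$ contains a unit of $K^Z$.

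We claim that $\ell M_i\not\subseteq M_i$ for all $i$. Otherwise, $M_i$ is closed under multiplication by polynomials in $\ell$. As $\ell$ is injective, every $\delta_a$ is such a polynomial, by Lagrange interpolation. Choosing $u\in M_i$ and $a\in Z_i$ with $u(a)\neq0$, we find that $\delta_a=u(a)^{-1}\delta_au\in M_i\subseteq Q$, contrary to the assumption.

The spaces $M_i+\ell M_i$ are supported in disjoint sets, so the claim gives
$$
\dim (Q+\ell Q)\geq\sum_{i=1}^s\dim(M_i+\ell M_i)\geq \dim M+s\geq\dim M+\dim H\geq 2\dim C. \qedhere
$$
\end{proof}

\begin{theorem}[Main theorem]\label{main}
Let $n\geq1$, write $N=3d+j$ with $j\in\{0,1,2\}$, and put $t:=N-2d-2$. Every progression-free set $A\subseteq\F^n$ satisfies
\begin{equation}\label{exact}
|A|\leq m_d+\tfrac12\bigl(m_{t+1}-f_{n-1,t+1}\bigr).
\end{equation}
For fixed $p$ and $n\to\infty$, this gives $|A|\leq (c_j+o(1))\,\theta^n/\sqrt n$, where
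$$
c_j:=\kappa\, r^{j/3}\bigl(1+\tfrac12\mu\, r^{1-j}\bigr),\qquad \mu:=1-\frac{1-r}{1+r+\cdots+r^{p-1}} .
$$
\end{theorem}
\begin{proof}
We have $t=d+j-2\leq d$, and $t\geq 0$ since $N$ is even and positive. Let $C:=P_d^\perp$ and $Q:=CC$. Then
\begin{equation}\label{split}
|A|=\dim P_d+\dim C\leq m_d+\dim C,
\end{equation}
and Proposition \ref{product} shows that $Q\subseteq P_t\subseteq P_d$. In particular, $Q$ is orthogonal to $C$.

Suppose that $\delta_a\in Q$ for some $a\in A$. Then $u(a)=\langle u,\delta_a\rangle=0$ for every $u\in C$. Hence all products of elements of $C$ vanish at $a$, and so does every function in $Q$. This contradicts $\delta_a(a)=1$. So $C$ satisfies the hypothesis of Proposition \ref{doubling}.

Choose $\xi_1,\ldots,\xi_n\in K$ linearly independent over $\F$. The linear form $\ell:=\xi_1x_1+\cdots+\xi_nx_n$ is then injective on $\F^n$. By Proposition \ref{doubling} and Lemma \ref{pencil},
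$$
2\dim C\leq \dim(Q+\ell Q)\leq\dim(P_t+\ell P_t)\leq m_{t+1}-f_{n-1,t+1}.
$$
Together with (\ref{split}), this proves (\ref{exact}).

Theorem \ref{asymp} gives $m_d\sim\kappa r^{j/3}\theta^n/\sqrt n$ and $m_{t+1}\sim r^{1-j}m_d$. Applying it also in dimension $n-1$, we find
$$
f_{n-1,t+1}\sim\frac{1-r}{\theta\, r^{(p-1)/3}}\;m_{t+1}=(1-\mu)\,m_{t+1}.
$$
Substituting these estimates in (\ref{exact}) gives the second statement.
\end{proof}

We now compare (\ref{exact}) with Derksen's bound \cite{Derksen}, which for $p=3$ is the value of the linear program
\begin{equation}\label{LP}
\min\Bigl\{3\sum_{k=0}^N f_{n,k}w_k\ :\ w\geq0,\ \ w_i+w_k+w_l\geq1\text{ whenever } i+k+l\leq N\Bigr\}.
\end{equation}
This program makes sense for every $p$, and its value is at most $3m_d$.

\begin{remark}
For every $p$ and large $n$, the value of (\ref{LP}) is at least $m_d+\frac12m_{t+1}$, so it exceeds (\ref{exact}) by a factor bounded away from $1$. To see this, write $f_k:=f_{n,k}$ and add up the constraints for the triples $(d-s,d-s,d+2s+j)$ with weights $\frac32f_{d-s}$, for $1\leq s\leq d$, together with the following ones:
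\begin{itemize}
\item if $j=0$, the triple $(d,d,d)$ with weight $f_d$;
\item if $j=1$, the triple $(d,d,d+1)$ with weight $\frac32f_d$;
\item if $j=2$, the triples $(d,d+1,d+1)$ and $(d,d,d+2)$ with weights $f_{d+1}$ and $\frac32f_d-\frac12f_{d+1}$.
\end{itemize}
The last weight is positive for large $n$, since $F'(r)=0$ implies $r/(1-r)>(p-1)/3$ and hence $r>1/3$. As the sequence $(f_k)$ is symmetric and unimodal, each $w_k$ receives a coefficient of at most $3f_k$. The weights sum to $m_d+\frac12m_{t+1}$.
\end{remark}

For $p=3$, where the progression-free sets are the affine caps, the comparison can be made exact. Here $r=(\sqrt{33}-1)/8$, $\theta=2.7551\ldots$, $\kappa=1.2829\ldots$ and $\mu=4r/3$. Jiang \cite[Theorem 6]{Jiang} determined an optimal solution of (\ref{LP}) for large $n$. The table lists its value, the coefficient of $\theta^n/\sqrt n$ in that value according to Theorem \ref{asymp}, and our coefficient $c_j$.
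$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
n \bmod 3 & j & \text{value of (\ref{LP})} & \text{its coefficient} & c_j\\ \hline
0 & 0 & m_{d-2}+m_{d-1}+m_d & 2.495\ldots & 1.583\ldots\\
2 & 1 & \frac35(m_{d-3}+\cdots+m_{d+1}) & 2.483\ldots & 1.504\ldots\\
1 & 2 & \frac34(m_{d-2}+\cdots+m_{d+1}) & 2.466\ldots & 1.509\ldots
\end{array}
$$

\begin{remark}
For the last two rows, \cite[Theorem 2]{Jiang} prints the coefficients $1.7529$ and $1.2288$. These are the coefficients in the table multiplied by $r^{2/3}$ and $r^{4/3}$, respectively. It appears that the factor $r^{-\beta}$ of Theorem \ref{asymp}, with $\beta=2\lceil n/3\rceil-2n/3$, was omitted in the numerical evaluation. The bounds proved in that paper are those in the third column.
\end{remark}

The largest of the three constants $c_j$ gives a bound that is valid along all dimensions.
\begin{corollary}
An affine cap in $GF(3)^n$ has at most $(1.584+o(1))\,\theta^n/\sqrt n$ points, where $\theta=2.7551\ldots$.
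\end{corollary}

\end{document}
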